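\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\newtheorem{example}{Example}
\newtheorem*{cor}{Corollary}
\newtheorem*{VAL}{Vizing's Adjacency Lemma}
\newcommand{\df}{\operatorname{def}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{Vizing's average degree bound holds\\ once few vertices are discarded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vizing conjectured in 1968 that every edge-chromatic critical graph with maximum
degree $\Delta$ has average degree greater than $\Delta-1$. We prove that the
average is at least $\Delta-1$ once the $o(n)$ vertices of smallest degree are
left out of it. Here $n$ is the order of the graph and $\Delta\to\infty$. We also
prove that critical graphs with minimum degree $(1-o(1))\Delta$ have average degree
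at least $\Delta-1-o(1)$, and that in every critical graph at most $(1/j+o(1))n$
vertices have degree $\Delta-j$ or less. The constants in all three statements are
best possible, as shown by nearly complete graphs.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. A graph $G$ with maximum degree $\Delta$ is
\emph{$\Delta$-critical}, or just \emph{critical}, if it has no proper
edge-coloring with $\Delta$ colors, but each of its proper subgraphs has one. We
write $n$ for the order of $G$ and $a(G)$ for its average degree. The
\emph{deficiency} of a vertex $v$ is $\df(v)=\Delta-d(v)$.

Vizing~\cite{Vizing} conjectured that every $\Delta$-critical graph has
$a(G)\ge\Delta-1+\frac3n$. Equivalently, its total deficiency is at most $n-3$.
The conjecture is known for a few small values of $\Delta$;
see~\cite{CMSW,SSTF} for the history. When $\Delta=3$, Cranston and
Rabern~\cite{CR} proved that $a(G)\ge\frac{46}{17}$, with one exception. For
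general $\Delta$, Woodall~\cite{Woodall} proved that $a(G)\ge\frac23(\Delta+1)$.
Cao and Chen~\cite{CC1,CC2} raised the coefficient of $\Delta$ to $\frac34$, and
to $1-\eps$ when the minimum degree is large. See also the recent
preprint~\cite{Two}, and~\cite{CMSW} for multigraphs.

We are concerned with the additive constant $1$ in the conjecture. It is explained
by the following example.

\begin{example}\label{ex}
Let $\Delta$ be even, and delete any $\Delta/2-1$ edges from $K_{\Delta+1}$. By a
theorem of Plantholt~\cite{Plantholt}, the resulting graph is $\Delta$-critical.
Its total deficiency is $n-3$. If $j$ is fixed and all but $O(1)$ of the deleted
edges form disjoint copies of $K_{j+1}$, then $(1/j-o(1))n$ vertices have degree
$\Delta-j$.
\end{example}

Our main result says that the vertices of degree close to $\Delta$ never have much
more deficiency than they have in this example.

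\begin{thm}\label{thm1}
For every $\eps>0$ there is an $\eta>0$ such that, in every $\Delta$-critical
graph of order $n$, the vertices of degree at least $(1-\eta)\Delta$ have total
deficiency at most $(1+\eps)n$.
\end{thm}

\begin{cor}
With $\eps$ and $\eta$ as above, every $\Delta$-critical graph $G$ with minimum
degree at least $(1-\eta)\Delta$ has $a(G)\ge\Delta-1-\eps$.
\end{cor}

We also show that only $o(n)$ vertices have smaller degree. This gives the next
theorem, which needs no assumption on the minimum degree.

\begin{thm}\label{thm2}
Let $0<\eps<1$, and let $G$ be a $\Delta$-critical graph of order $n$, with
$\Delta$ sufficiently large in terms of $\eps$.
\begin{enumerate}
\item[(a)] There is a set of at least $(1-\eps)n$ vertices whose degrees in $G$
have average at least $\Delta-1$.
\item[(b)] For every $j\ge1$, at most $(1/j+\eps)n$ vertices have degree at most
$\Delta-j$.
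\end{enumerate}
\end{thm}

By Example~\ref{ex}, the constants $1$ and $1/j$ in these statements cannot be
improved. The theorems fall short of Vizing's conjecture in two ways: they have an
error term, and they do not give its bound on the deficiency of the $o(n)$
discarded vertices.

Why should the threshold be $1$? If the neighbors of a vertex have total
deficiency more than $\Delta$, then two of them miss a common color, which leaves
room to recolor. Zatesko, Zorzi, Carmo, and Guedes~\cite{ZZCG} used this
observation to color graphs in which \emph{every} vertex of degree $\Delta$ has a
small local degree sum. Like them, and like Cao and Chen, we treat the color of an
edge that can be recolored as though it were missing. Our difficulty is that a
hypothesis on the average degree says nothing about any given neighborhood. The
main new tool is Lemma~\ref{key}, which lets us recolor many edges at a vertex
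when many of its neighbors are only slightly above the threshold.

\section{Crowded vertices, discharging, proofs of the theorems}

In this section we set up our notation and prove the theorems, subject to three
lemmas whose proofs come in Sections~\ref{red} and~\ref{tiny}. Throughout, $G$ is
$\Delta$-critical.

A \emph{coloring} is a proper coloring of some of the edges of $G$ with colors
$1,\ldots,\Delta$. A coloring \emph{of $G-e$} colors every edge except $e$. A
vertex \emph{sees} the colors on its edges and \emph{misses} the rest. We write
$\ph-f$ for the coloring $\ph$ with the edge $f$ uncolored.

An \emph{$(a,b)$-chain} is a component of the spanning subgraph formed by the
edges colored $a$ or $b$, and two vertices on the same chain are
\emph{$a,b$-linked}. If $z$ misses $a$, then its $(a,b)$-chain is a path, possibly
trivial, with $z$ as an end. An \emph{$(a\to b)$-swap at $z$} exchanges the two
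colors on this path. Afterward $z$ misses $b$, and the only other vertex whose
missing colors can have changed is the other end of the path. We use the following
fact repeatedly.
\begin{itemize}
\item[(K)] Suppose that $vw$ is uncolored, $v$ misses $a$, and $w$ misses $b$. If
$v$ and $w$ are not $a,b$-linked, then after a $(b\to a)$-swap at $w$ we can color
$vw$ with $a$.
\end{itemize}

Two colorings \emph{agree on} a color if they use it on the same edges. They are
\emph{$t$-close} if they agree on all but at most $t$ colors. Let $f$ be uncolored
in $\psi$. We say that $\psi$ \emph{extends to $f$ within} a set $\Sigma$ of colors
if some coloring that agrees with $\psi$ outside $\Sigma$ colors exactly $f$ and
the edges colored by $\psi$.

Fix $0<\eps\le\frac1{10}$, and let $\theta=\eps^3/30000$. Let $\eta>0$ be
sufficiently small in terms of $\eps$, and let $\Delta$ be sufficiently large in
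terms of $\eps$ and $\eta$. A vertex is \emph{high} if its deficiency is at most
$\eta\Delta$, and \emph{low} otherwise. A vertex is \emph{crowded} if its high
neighbors have total deficiency at least $(1+\eps)\Delta$. A high vertex is
\emph{bad} if it has deficiency at least 2 and has at least $\eps\Delta$ crowded
neighbors.

\begin{lem}\label{discharge}
The high vertices that are not bad have total deficiency at most $(1+4\eps)n$.
\end{lem}
\begin{proof}
Give each high vertex $v$ charge $\df(v)$, and apply two rules.
\begin{enumerate}
\item[(R1)] Each high vertex $v$ sends $\df(v)/\Delta$ to each neighbor that is
not crowded.
\item[(R2)] Each vertex of deficiency 1 sends $1/\Delta$ to each crowded neighbor.
\end{enumerate}
No vertex receives more than $1+\eps$. A high vertex $v$ that is not bad sends at
least $(1-\eta-\eps)\df(v)\ge(1-2\eps)\df(v)$. Finally,
$(1+\eps)/(1-2\eps)\le1+4\eps$.
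\end{proof}

Most of our work goes into the next lemma. It is essential that, for bad vertices,
the constant does not depend on $\eta$.

\begin{lem}\label{summary}
Either let $B$ be the set of bad vertices and $\sigma=\eps/4$, or let $B$ be the
set of low vertices and $\sigma=\eta$. Then $\sum_{v\in B}d(v)\le C(\sigma)\,n$,
where $C(\sigma)$ depends only on $\sigma$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Each bad vertex $v$ has $\df(v)\le2\eta\,d(v)$. By Lemma~\ref{summary}, the bad
vertices have total deficiency at most $2\eta\,C(\eps/4)\,n\le\eps n$. So by
Lemma~\ref{discharge} the high vertices have total deficiency at most
$(1+5\eps)n$, provided that $\Delta\ge\Delta_0(\eps,\eta)$. Decreasing $\eta$ only
weakens this conclusion, and if $\eta<1/\Delta_0$, then the conclusion is trivial
for $\Delta<\Delta_0$. Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

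\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $D=\lceil 2C(\eta)/\eps\rceil$. By Lemma~\ref{summary}, at most $\eps n/2$ low
vertices have degree more than $D$. By Lemma~\ref{bounded} in Section~\ref{tiny},
at most $\eps n/2$ vertices have degree at most $D$, when $\Delta$ is large. So
there are at most $\eps n$ low vertices. The high vertices have total deficiency
at most $(1+5\eps)n$, so at most $(1/j+6\eps)n$ vertices have deficiency at least
$j$. Also, the sum of $\df(v)-1$ over the high vertices is at most $6\eps n$. We
can make this sum nonpositive by discarding at most $6\eps n$ vertices of
deficiency at least 2. Thus (a) and (b) hold with $7\eps$ in place of $\eps$.
\end{proof}

To prove Lemma~\ref{summary}, we need colorings in which the missing colors are
well spread out. A random coloring has this property.

\begin{lem}\label{spread}
Let $F$ be a $q$-edge-colorable graph, and choose a proper $q$-edge-coloring of
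$F$ uniformly at random. Give each vertex $z$ a weight $\omega_z\ge0$, and let
$k_z=q-d_F(z)$. If $h_a$ is the total weight of the vertices missing color $a$,
then
\[
\mathbb E\sum_a h_a^2\le\frac1q\Bigl(\sum_z\omega_zk_z\Bigr)^2
+2\sum_z\omega_z^2k_z.
\]
\end{lem}
\begin{proof}
Fix distinct colors $a$ and $b$, and condition on all other color classes. Each
nontrivial $(a,b)$-chain receives one of its two colorings, uniformly and
independently. So $h_a-h_b$ is a sum of independent symmetric terms, one for each
nontrivial path, and a path with ends $z$ and $z'$ contributes at most
$\omega_z+\omega_{z'}$ in absolute value. Hence $\mathbb E(h_a-h_b)^2$ is at most
twice the expected sum of $\omega_z^2$ over the vertices $z$ that miss exactly one
of $a$ and $b$. Summing over all pairs $\{a,b\}$ gives
$q\,\mathbb E\sum_a h_a^2-(\sum_z\omega_zk_z)^2\le2\sum_z\omega_z^2k_z(q-k_z)$.
\end{proof}

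For each crowded vertex $w$, fix a minimal set $Z_w$ of high neighbors with total
deficiency at least $(1+\eps)\Delta$. Let $\ph$ be a coloring of $G-e$. Each
vertex of $Z_w$ misses at most $2\eta\Delta$ colors, and these numbers sum to at
most $2\Delta$. A color is \emph{doubled at $w$} if at least two vertices of $Z_w$
miss it.

For a bad vertex $v$, let $R_v$ be the set of crowded neighbors of $v$ at which at
least $\theta\Delta$ colors are doubled. Let $h_v(\gamma,\delta)$ be the number of
pairs $(w,z)$ such that $w$ is a crowded neighbor of $v$, $z\in Z_w$,
$\ph(wz)=\gamma$, and $z$ misses $\delta$. We call $v$ \emph{ready} for $\ph$ if
\[
|R_v|\ge\eps\Delta/2\qquad\text{and}\qquad
\sum_\gamma\max_\delta h_v(\gamma,\delta)\le\eta\Delta^2.
\]
By convention, every low vertex is ready. We now state our two reducibility
lemmas.

\begin{lem}\label{key}
Let $\ph$ be a coloring of $G-e$, and let $v$ be a bad vertex that is ready for
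$\ph$. Let $\psi$ be $500$-close to $\ph$, and let $P$ be a set of two colors that
$v$ misses in $\psi$. Apart from at most $\sqrt\eta\,\Delta$ exceptions, each
$w\in R_v$ has the following property. For every set $Y$ of at most $50$ colors
disjoint from $P$, there is a set $\Omega$ of at most $11$ colors, disjoint from
$Y$, such that
\begin{itemize}
\item[$(*)$] if a coloring $\pi$ agrees with $\psi$ on $\Omega$, leaves $vw$
uncolored, and has $w$ missing a color $c\notin\Omega$, then $\pi$ extends to $vw$
within $\Omega\cup\{c\}$.
\end{itemize}
\end{lem}

\begin{lem}\label{transfer}
Let $\ph$ be a coloring, and let $J$ be a set of vertices joined to a vertex $u$
by colored edges. For each $x\in J$, let $\Gamma_x$ be a set of colors not
containing $\ph(ux)$. Let $r$ be a positive integer with
$\sum_{x\in J}|\Gamma_x|\ge(5r+18)\Delta$. Then some $v\in J$ has the following
property.

Let $\psi$ be a coloring in which $uv$ is uncolored and $u$ misses $c$. Let
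$U\subseteq J-v$ have size at most $r$, and let $X$ be a set of colors with
$|\Gamma_x|\ge2|X|+6$ for all $x\in J$. Suppose that $\psi$ agrees with $\ph$ on
all colors outside $X$, and on $\ph(ux)$ for all $x\in J\setminus(U\cup\{v\})$.
Then there are a vertex $y\in J\setminus(U\cup\{v\})$ and colors
$\delta,\delta'\notin X$ such that we can color $uv$, changing only the classes of
$c,\ph(uy),\delta,\delta'$, at the cost of uncoloring at most four edges $f_i$.
Moreover, there are distinct vertices $x_i\in J\setminus U$ such that $f_i$ is
incident to $x_i$ and $\ph(f_i)\in\Gamma_{x_i}\cap\{\delta,\delta'\}$.
\end{lem}

We deduce Lemma~\ref{summary} from five claims. Let $B$ and $\sigma$ be as in that
lemma, let $p=\sigma/100$, and let $b(u)=|N(u)\cap B|$. Fix an edge $e$, and let
$\ph$ be a uniformly random coloring of $G-e$.

\begin{clm}\label{c1}
Each vertex $v\in B$ is ready with probability at least $1-p/4$.
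\end{clm}
\begin{proof}
We may assume that $v$ is bad. Let $w$ be crowded, and apply Lemma~\ref{spread} to
$G-e$ with weight 1 on $Z_w$ and weight 0 elsewhere. This gives
$\mathbb E\sum h_a^2\le8\Delta$. The doubled colors contribute at least
$\eps\Delta$ to $\sum h_a$. So if there are fewer than $\theta\Delta$ of them,
then $\sum h_a^2\ge\eps^2\Delta/\theta$, which has probability at most
$8\theta/\eps^2$. By Markov's inequality, $|R_v|<\eps\Delta/2$ with probability at
most $16\theta/\eps^2$.

Next fix a color $\gamma$ and condition on its class $M$. This determines the
vertices $z$ such that $wz\in M$ and $z\in Z_w$ for some crowded neighbor $w$ of
$v$. It also determines $H_\gamma=\sum_\delta h_v(\gamma,\delta)$. Apply
Lemma~\ref{spread} to $G-e-M$, with $q=\Delta-1$ and weight 1 on these vertices.
The conditional expectation of $\max_\delta h_v(\gamma,\delta)$ is at most
$H_\gamma/\sqrt{\Delta-1}+\sqrt{2H_\gamma}$. Since always
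$\sum_\gamma H_\gamma\le2\Delta^2$, we get
$\mathbb E\sum_\gamma\max_\delta h_v(\gamma,\delta)\le5\Delta^{3/2}$. As $\Delta$
is large, $v$ fails to be ready with probability at most $17\theta/\eps^2\le p/4$.
\end{proof}

A set $J\subseteq N(u)\cap B$ is \emph{tidy} at $u$ if each $x\in J$ is ready,
each edge $ux$ is colored, and we can choose a set $P_x$ of two colors missed by
each $x$ so that the sets $P_x\cup\{\ph(ux)\}$ are pairwise disjoint. Let $t(u)$
be the largest size of a set that is tidy at $u$.

\begin{clm}\label{c2}
For each vertex $u$, with probability at least $1-p$ we have
$t(u)+1\ge p\,b(u)/130$.
\end{clm}
\begin{proof}
Let $b=b(u)$. For each $x\in N(u)\cap B$, choose $P_x$ at random from the $k_x$
colors missed by $x$. Say that $x$ and $y$ \emph{conflict} if $P_x$ meets $P_y$,
or $\ph(uy)\in P_x$, or $\ph(ux)\in P_y$. Apply Lemma~\ref{spread} with weight
$1/k_x$ on each of these vertices. The expected number of pairs with
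$P_x\cap P_y\ne\emptyset$ is at most
$2\,\mathbb E\sum h_a^2\le2(b^2/\Delta+2b)\le6b$. At most $2b$ other pairs
conflict. So with probability at least $1-p/2$ there are at most $16b/p$
conflicts. By Claim~\ref{c1}, with probability at least $1-p/2$ at least $b/2$ of
the vertices are ready. When both events occur, Tur\'an's theorem gives
$(b/2)/(1+64/p)\ge pb/130$ ready vertices with no conflicts. At most one of them
is joined to $u$ by $e$.
\end{proof}

The next three claims hold for every choice of $\ph$. A colored edge $f$ is
\emph{$(k,s)$-loose} if every coloring that is $k$-close to $\ph$ and leaves $f$
uncolored extends to $f$ within some set of at most $s$ colors. Let
$C_1=\lceil3000/\sigma\rceil$.

\begin{clm}\label{c3}
Each vertex $u$ is incident to at least $t(u)-C_1$ edges that are
$(500,50)$-loose.
\end{clm}
\begin{proof}
Subsets of tidy sets are tidy. So it suffices to show that if $J$ is tidy at $u$
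and $|J|=C_1$, then $uv$ is $(500,50)$-loose for some $v\in J$. If $x\in J$ is
low, let $\Gamma_x$ be the set of colors that $x$ misses. If $x$ is bad, let
$\Gamma_x$ be the set of colors on edges from $x$ to $R_x\setminus(J\cup\{u\})$.
In both cases $|\Gamma_x|\ge\sigma\Delta$. Let $v$ be given by
Lemma~\ref{transfer}, with $r=503$.

Let $\psi$ be $500$-close to $\ph$, with $uv$ uncolored, and let $u$ miss $c$. We
may assume that $v$ sees $c$. Replace $P_v$ by any two colors that $v$ misses in
$\psi$. Let $Q$ consist of $c$, the colors in $P_v$, and the colors on which
$\psi$ and $\ph$ disagree. Let $U$ be the set of $x\in J-v$ such that
$P_x\cup\{\ph(ux)\}$ meets $Q$. Since $J$ is tidy, $|U|\le503$. The sets $P_x$
with $x\in J\setminus U$ are pairwise disjoint, and each such $x$ misses $P_x$ in
$\psi$.

If the vertices of $J$ are low, then Lemma~\ref{transfer}, with $X=Q$, colors $uv$
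without uncoloring any edge. So assume that they are bad. Apply Lemma~\ref{key} to
$\psi$, $x$, and $P_x$, for each $x\in J\setminus U$. Let $X$ consist of $Q$, the
sets $P_x$, and the colors $\ph(xw)$ such that $w$ is an exception for $x$. Then
$|X|\le503+C_1(2+\sqrt\eta\,\Delta)\le\sigma\Delta/2-3$. By Lemma~\ref{transfer},
we can color $uv$ by changing a set $\Sigma$ of four colors and uncoloring at most
four edges $x_iw_i$. Here $w_i\in R_{x_i}$ is not an exception,
$w_i\notin\{u,v\}$, and $\Sigma$ is disjoint from every $P_{x_i}$.

We recolor these edges in turn. For $x_iw_i$, let
$\Sigma_i=\Sigma\cup\Omega_1\cup\cdots\cup\Omega_{i-1}$, and let $\Omega_i$ be
given by Lemma~\ref{key} with $Y=\Sigma_i\cup\bigcup_{j>i}P_{x_j}$. This set $Y$
has at most 43 colors and is disjoint from $P_{x_i}$. The current coloring agrees
with $\psi$ outside $\Sigma_i$. It has fewer edges at $w_i$ with colors in
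$\Sigma_i$ than $\psi$ has, so $w_i$ misses a color in $\Sigma_i$. By $(*)$, it
extends to $x_iw_i$ within $\Sigma_i\cup\Omega_i$. In all, we change at most 48
color classes.
\end{proof}

\begin{clm}\label{c4}
If a vertex $x$ is incident to exactly $q$ edges that are $(300,204)$-loose, then
$\sum_{u\in N(x)}t(u)\le(q+C_1+2200)\Delta$.
\end{clm}
\begin{proof}
For $u\in N(x)$, let $\Gamma_u$ be the set of colors on the $(500,50)$-loose edges
at $u$ other than $ux$. By Claim~\ref{c3}, $|\Gamma_u|\ge t(u)-C_1-1$. Let $J$ be
the set of neighbors $u$ such that $|\Gamma_u|\ge606$ and $xu$ is colored but not
$(300,204)$-loose. The other neighbors contribute at most $(607+q)\Delta$ to
$\sum|\Gamma_u|$. So it suffices to show that
$\sum_{u\in J}|\Gamma_u|<1518\Delta$.

Suppose not. Apply Lemma~\ref{transfer} at $x$, with $r=300$, to get $v\in J$. Let
$\psi$ be $300$-close to $\ph$, with $xv$ uncolored. Let $X$ be the set of colors
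on which they disagree, and let $U=\{u\in J-v:\ph(xu)\in X\}$. We can color $xv$
by changing four color classes and uncoloring at most four $(500,50)$-loose edges.
Since $304+3\cdot50\le500$, we can recolor these edges one after another. So $xv$
is $(300,204)$-loose, a contradiction.
\end{proof}

\begin{clm}\label{c5}
If $e=uv$, where $v\in B$ is ready, then $u$ has at least $\sigma\Delta/2$
neighbors that are each incident to at most $4+2/\sigma$ edges that are
$(300,204)$-loose.
\end{clm}
\begin{proof}
Let $u$ miss $\beta$, and let $P$ be a set of two colors missed by $v$. Then
$\beta\notin P$. If $v$ is low, let $A$ be the set of colors that $v$ misses. If
$v$ is bad, apply Lemma~\ref{key} with $\psi=\ph$, and let $A$ be the set of
colors $\ph(vw)$ such that $w\in R_v-u$ is not an exception. In both cases
$|A|\ge\sigma\Delta$. The vertex $u$ sees each $\alpha\in A$. Otherwise we could
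color $uv$ with $\alpha$, after uncoloring the $\alpha$-edge at $v$ if there is
one, and then recolor that edge by $(*)$. So the set $W=\{x:\ph(ux)\in A\}$ has
size at least $\sigma\Delta$.

Suppose that distinct $x,x'\in W$ are incident to $(300,204)$-loose edges that
avoid $u$ and have the same color $\gamma\notin P\cup\{\beta\}$. Uncolor these
edges, which may coincide. One of $x$ and $x'$, say $x$, is now not
$\beta,\gamma$-linked to $u$. Let $\alpha=\ph(ux)$. Do a $(\gamma\to\beta)$-swap
at $x$, recolor $ux$ with $\beta$, and color $uv$ with $\alpha$. If $v$ is bad, we
must uncolor its old $\alpha$-edge, which we recolor by $(*)$ with
$Y=\{\alpha,\beta,\gamma\}$. The resulting coloring is $14$-close to $\ph$. Since
$14+204\le300$, we can recolor the loose edges in turn. This colors all of $G$, a
contradiction.

Thus, if we ignore at most four edges at each vertex of $W$, then the numbers of
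loose edges at these vertices sum to at most $\Delta$. At most $\sigma\Delta/2$ of
these numbers exceed $2/\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{summary}]
Let $C_2=(260/p)(C_1+2205+2/\sigma)$, and call a vertex $x$ \emph{light} if
$\sum_{u\in N(x)}b(u)\le C_2\Delta$. This does not depend on any coloring. Call
$x$ \emph{unlucky} for $\ph$ if
\[
\sum_{u\in N(x)}(t(u)+1)<\frac p{260}\sum_{u\in N(x)}b(u).
\]
By Claim~\ref{c2} and Markov's inequality, each vertex is unlucky with probability
at most $2p$.

Let $u$ have a neighbor $v\in B$, and take $e=uv$. With probability at least
$\frac12$, at most $4p\Delta$ neighbors of $u$ are unlucky. By Claim~\ref{c1}, we
can choose $\ph$ so that this holds and $v$ is ready. By Claim~\ref{c4}, each of
the neighbors given by Claim~\ref{c5} is light or unlucky. So $u$ has at least
$\sigma\Delta/4$ light neighbors. Hence
\[
\frac{\sigma\Delta}4\sum_{v\in B}d(v)=\frac{\sigma\Delta}4\sum_u b(u)
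\le\sum_{x\text{ light}}\ \sum_{u\in N(x)}b(u)\le C_2\Delta n.\qedhere
\]
\end{proof}

\section{Reducibility}\label{red}

The idea behind Lemma~\ref{key} is as follows. The doubled colors let us change
the color missing at $w$. If we still cannot color $vw$, then $w$ lies on a
certain chain starting at $v$. When many vertices of $R_v$ lie on one chain, we
can break the chain at an early one and so rescue a later one.

\begin{proof}[Proof of Lemma~\ref{key}]
Let $P=\{\beta_1,\beta_2\}$, and let $X_0$ consist of $P$ and the colors on which
$\psi$ and $\ph$ disagree. For each $w\in R_v$ and each color $\delta$ doubled at
$w$, choose two vertices of $Z_w$ that miss $\delta$, and call them the
\emph{$\delta$-pair} of $w$. Discard $\delta$ if $\delta\in X_0$, if its pair
contains $v$, or if an edge from $w$ to its pair is $e$ or has $\ph$-color in
$X_0$. Each vertex is in at most $2\eta\Delta$ pairs of $w$, so the set $D_w$ of
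remaining colors has size at least $\theta\Delta/2$. For $\delta\in D_w$, the
$\delta$-pair still misses $\delta$ in $\psi$, and its edges to $w$ have the same
colors in $\psi$ as in $\ph$. From now on, colors refer to $\psi$.

Say that $\delta\in D_w$ \emph{meets} a set $Y$ of colors if $Y$ contains $\delta$
or the color of an edge from $w$ to the $\delta$-pair. At most $3|Y|\eta\Delta$
colors of $D_w$ meet $Y$.

A \emph{flag} is a triple $(w,z,\delta)$ with $\delta\in D_w$ and $z$ in the
$\delta$-pair of $w$. Its \emph{edge} is $wz$, and its \emph{color} is $\psi(wz)$.
Let $y$ be joined to $w$ by an edge of color $c'$. We say that $y$ \emph{reaches}
the flag if $c'\ne\delta$ and the vertices $w$ and $z$ are not $c',\delta$-linked
in $\psi-wy$. In $\psi-wy$, the $(c',\delta)$-chain from $w$ has at most one other
end. So whenever $c'\ne\delta$, the vertex $y$ reaches at least one of the two
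flags for $w$ and $\delta$.

For $i\in\{1,2\}$ and $b\in D_w$, let $y_i(w,b)$ be a vertex of the $b$-pair of
$w$ that is not $\beta_i,b$-linked to $v$. After a $(\beta_i\to b)$-swap at $v$,
both $v$ and $y_i(w,b)$ miss $b$. A flag $(w,z,\delta)$ is an \emph{$i$-flag} if
$y_i(w,b)$ reaches it for at least $\theta\Delta/5$ colors $b\in D_w$. The edge
from $w$ to $y_i(w,b)$ has color $\delta$ for at most $2\eta\Delta$ colors $b$. So
for every $w$, every $\delta\in D_w$, and each $i$, at least one of the two flags
for $w$ and $\delta$ is an $i$-flag.

An $i$-flag $(w,z,\delta)$ of color $\gamma$ is \emph{$i$-good} if for every set
$Y$ of at most 60 colors with $\beta_i\notin Y$ there is a set $\Omega'$ of at
most four colors, disjoint from $Y$, such that
\begin{itemize}
\item[$(**)$] every coloring that agrees with $\psi-wz$ on $\Omega'\cup\{\gamma\}$
and leaves $vw$ uncolored extends to $vw$ within $\Omega'\cup\{\gamma\}$.
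\end{itemize}
Let $N=\lceil600/\theta\rceil$. We first prove the following: \emph{among any $N$
$i$-flags $(w_j,z_j,\delta_j)$ with the same color $\gamma$, distinct edges $e_j$,
and distinct $\delta_j$, at least one is $i$-good.}

Suppose not, and let $Y_j$ witness that flag $j$ is not $i$-good. Let
$Y^*=\{\gamma\}\cup\bigcup_j(Y_j\cup\{\delta_j\})$. For each $j$, there are at
least $\theta\Delta/6$ colors $b\in D_{w_j}$ such that $b$ does not meet $Y^*$ and
$y_i(w_j,b)$ reaches flag $j$. So one color $b$ has this property for at least 100
of the flags, and we keep only these. Write $y_j=y_i(w_j,b)$ and
$c_j=\psi(w_jy_j)$.

Form $\psi'$ from $\psi$ by a $(\beta_i\to b)$-swap at $v$, and let $L$ be the
$(b,\gamma)$-chain of $\psi'$ that starts at $v$. If some $e_j$ is not on $L$,
choose such a $j$. Otherwise choose $j$ so that $e_j$ is the last of these edges
along $L$. Next choose $l\ne j$ with $\delta_l\notin Y_j$. The colors
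$\beta_i,b,c_l,\delta_l,\gamma$ are distinct, and
$\Omega'=\{\beta_i,b,c_l,\delta_l\}$ is disjoint from $Y_j$. We get a
contradiction by proving $(**)$ for flag $j$.

Take a coloring as in $(**)$, and do a $(\beta_i\to b)$-swap at $v$. Now $v$
misses $b$, $w_j$ misses $\gamma$, and the coloring agrees with $\psi'-e_j$ on $b$
and $\gamma$. By (K), we may assume that a $(b,\gamma)$-chain $L'$ joins $v$ to
$w_j$. Then $L'$ followed by $e_j$ is an initial segment of $L$. By the choice of
$j$, the edge $e_l$ lies on $L'$. The vertex $y_l$ does not lie on $L'$, since
$y_l$ misses $b$ and every vertex of $L'-v$ sees $b$.

Do a $(b\to\gamma)$-swap at $y_l$, uncolor $e_l$, and recolor $w_ly_l$ with
$\gamma$. The coloring now agrees with $\psi-w_ly_l$ on $c_l$ and $\delta_l$.
Since $y_l$ reaches flag $l$, we can do a $(\delta_l\to c_l)$-swap at $z_l$ and
color $e_l$ with $c_l$. Now $z_l$ misses $\gamma$, and its $(b,\gamma)$-chain is a
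component of $L'-e_l$. This chain contains exactly one of $v$ and $w_j$, so by (K)
we can color $vw_j$. This proves the statement in italics.

Call a flag \emph{faulty} if, for some $i$, it is an $i$-flag that is not
$i$-good. Fix $i$ and $\gamma$. Among the $i$-flags of color $\gamma$ that are not
$i$-good, take a maximal family with distinct edges and distinct third entries. It
has fewer than $N$ members. Each edge belongs to at most $4\eta\Delta$ flags, and
each $\delta$ to at most $h_v(\gamma,\delta)$ flags of color $\gamma$. Since $v$
is ready, summing over $i$ and $\gamma$ shows that at most $10N\eta\Delta^2$ flags
are faulty. Our exceptions are the vertices $w$ that are the first entry of more
than $\theta\Delta/4$ faulty flags. There are at most
$40N\eta\Delta/\theta\le\sqrt\eta\,\Delta$ of them.

Suppose that $w$ is not an exception, and let $Y$ be as in the lemma. Choose
$\delta\in D_w$ so that $\delta$ does not meet $Y$ and neither of its flags is
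faulty. Let $(w,z_1,\delta)$ be a 1-flag and $(w,z_2,\delta)$ a 2-flag, with
colors $\gamma_1$ and $\gamma_2$. These flags are 1-good and 2-good, respectively.

First suppose that $z_1\ne z_2$. For each $i$, choose $\Omega_i'$ satisfying
$(**)$ for $(w,z_i,\delta)$ and disjoint from $Y\cup\{\delta\}$. Let
$\Omega=\{\delta,\gamma_1,\gamma_2\}\cup\Omega_1'\cup\Omega_2'$, and let $\pi$ and
$c$ be as in $(*)$. Both $z_1$ and $z_2$ miss $\delta$, so some $z_i$ is not
$c,\delta$-linked to $w$. Do a $(\delta\to c)$-swap at $z_i$, and recolor $wz_i$
with $c$. Now we finish by $(**)$.

Suppose instead that $z_1=z_2$, and write $z=z_1$ and $\gamma=\gamma_1$. Choose
$b\in D_w$ so that $b$ does not meet $Y\cup\{\gamma,\delta\}$ and the vertex
$y=y_2(w,b)$ reaches $(w,z,\delta)$. Let $c'=\psi(wy)$. Since the flag is 1-good,
we can choose $\Omega'$ satisfying $(**)$ and disjoint from
$Y\cup\{\beta_2,b,c',\delta\}$. Let
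$\Omega=\Omega'\cup\{\beta_2,b,c',\delta,\gamma\}$, and let $\pi$ and $c$ be as in
$(*)$. Do a $(\beta_2\to b)$-swap at $v$, so that $v$ and $y$ both miss $b$. By
(K), we may assume that $v$ and $w$ are $b,c$-linked, so $y$ is not on their
chain. Do a $(b\to c)$-swap at $y$, and recolor $wy$ with $c$. The coloring now
agrees with $\psi-wy$ on $c'$ and $\delta$. Since $y$ reaches the flag, we can do
a $(\delta\to c')$-swap at $z$ and recolor $wz$ with $c'$. Again we finish by
$(**)$.
\end{proof}

For Lemma~\ref{transfer}, we must choose $v$ before we know the class of the color
$c$. We get around this by first trading $c$ for a color whose class has not
changed.

\begin{proof}[Proof of Lemma~\ref{transfer}]
Give each $x\in J$ weight $|\Gamma_x|$. Consider any coloring $\pi$ in which $u$
misses a color $a$, and let $\delta\ne a$. Walk along the $(a,\delta)$-chain from
$u$, and list the vertices $x\in J$ on it that have $\delta\in\Gamma_x$. Say that
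$\delta$ \emph{traps} the first $r+4$ vertices on this list, or all of them if
there are fewer. Say that $x$ is \emph{trapped by $(\pi,a)$} if at least
$|\Gamma_x|/2$ colors trap it. The vertices trapped by $(\pi,a)$ have total weight
at most $2(r+4)\Delta$.

Suppose that $\delta\in\Gamma_x$, that $\delta\ne a$, and that $\delta$ does not
trap $x$. Then we can make $x$ miss $a$, as follows. Uncolor the $\delta$-edge at
$x$, if there is one. If $x$ was on the chain from $u$, also uncolor the
$\delta$-edge at one earlier vertex on the list, for which we have at least $r+4$
choices. Now $x$ misses $\delta$ and is not $a,\delta$-linked to $u$. After a
$(\delta\to a)$-swap at $x$, both $u$ and $x$ miss $a$. We call this
\emph{freeing $a$ at $x$ by means of $\delta$}.

Say that $y\in J$ \emph{blocks} $x$ if $x$ is trapped by $(\ph-uy,\ph(uy))$. Each
$y$ blocks vertices of total weight at most $2(r+4)\Delta$. By weighted averaging,
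some $v\in J$ is blocked by vertices of total weight at most $2(r+4)\Delta$. We
show that this $v$ works.

Let $\psi$, $c$, $U$, and $X$ be given. Choose $y\in J\setminus(U\cup\{v\})$ that
is not trapped by $(\psi,c)$ and does not block $v$. This is possible, since we
have excluded weight at most $(r+1)\Delta+4(r+4)\Delta=(5r+17)\Delta$. Let
$c'=\ph(uy)$. Choose $\delta'\in\Gamma_y\setminus(X\cup\{c\})$ that does not trap
$y$ for $(\psi,c)$. Free $c$ at $y$ by means of $\delta'$, using an earlier vertex
outside $U\cup\{v\}$ if one is needed, and recolor $uy$ with $c$.

Now choose $\delta\in\Gamma_v\setminus(X\cup\{c,c',\delta'\})$ that does not trap
$v$ for $(\ph-uy,c')$. The current coloring agrees with $\ph-uy$ on $c'$ and
$\delta$. So we can free $c'$ at $v$ by means of $\delta$. If an earlier vertex is
needed, we take one that is outside $U$ and differs from the at most two vertices
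already used. Finally, we color $uv$ with $c'$.
\end{proof}

\section{Vertices of Bounded Degree}\label{tiny}

Lemma~\ref{summary} bounds the number of edges at low vertices, so it says little
about the number of vertices of bounded degree. We end by counting these, which
completes the proof of Theorem~\ref{thm2}. We need one classical fact;
see~\cite{SSTF}.

\begin{VAL}
If $uv$ is an edge of a $\Delta$-critical graph, then $u$ has at least $\df(v)+1$
neighbors of degree $\Delta$ other than $v$.
\end{VAL}

\begin{lem}\label{bounded}
For every $D$ there is a $C$ such that, for large $\Delta$, every
$\Delta$-critical graph of order $n$ has at most $Cn/\Delta$ vertices of degree at
most $D$.
\end{lem}
\begin{proof}
Let $S$ be the set of these vertices, and let $R=N(S)$. By the Adjacency Lemma,
$R\cap S=\emptyset$ and $|S|\le D|R|$. Let $u\in R$ have a neighbor $v\in S$, take
a coloring of $G-uv$, and let $u$ miss $\beta$. Each color $\alpha$ missed by $v$
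appears on some edge $ux$. We show that $x$ has at most $C'$ neighbors in $R$,
where $C'$ depends only on $D$. This gives $|R|(\Delta-D)\le C'n$, which proves
the lemma.

Suppose that $x$ has more than $C'$ neighbors in $R$. Below, ``many'' means a
number that is independent of $\Delta$ and tends to infinity with $C'$. A
\emph{leg} is a path $xzy$ with $z\ne u$ and $y\in S-v$. Its \emph{inner color} is
the color of $xz$, and its \emph{outer color} is that of $zy$. We can find many
legs $xz_iy_i$, disjoint except at $x$, whose inner colors $c_i$ are missed by
$v$. Since each $y_i$ sees at most $D$ colors, we can keep many of them so that
$y_i$ misses $c_j$ whenever $i\ne j$. A color is \emph{fresh} if it is missed by
$v$ and by every $y_i$, and is not $\alpha$, $\beta$, or an inner color. Since
$\Delta$ is large, there is always a fresh color. By (K), for each color $a$
missed by $v$, an $(a,\beta)$-chain joins $u$ to $v$. So swapping any other
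$(a,\beta)$-chain changes no edge at $u$ or $v$.

To \emph{refresh $\alpha$}, take a fresh color $\lambda$, swap the
$(\alpha,\lambda)$-chain through $ux$, and rename $\lambda$ as $\alpha$. After we
discard at most two legs, no $y_i$ sees $\alpha$. To \emph{refresh $\beta$}, swap
the $(\beta,\lambda)$-chain from $u$ to $v$, and rename $\lambda$ as $\beta$. Then
no $y_i$ sees $\beta$.

Call a leg \emph{clean} if $y_i$ misses its inner color. We first make many legs
clean. Refresh $\alpha$, and process the legs in turn. If leg $j$ is not clean, do
a $(\lambda\to\beta)$-swap at $y_j$, with $\lambda$ fresh, and then a
$(\beta\to c_j)$-swap at $y_j$. Now either leg $j$ is clean or its inner color is
$\beta$. In the latter case, do an $(\alpha\to\beta)$-swap at $y_j$. This swap
does not touch $x$, which lies on the $(\alpha,\beta)$-chain from $u$ to $v$, so
it makes leg $j$ clean. If its chain ends at the vertex $y_i$ of an unprocessed
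leg, discard that leg. These swaps could harm a processed leg only when its inner
color is $\beta$. But then its vertex $y_i$ misses both colors in each of the
first two swaps, and the third swap occurs only when leg $j$ has inner color
$\beta$. So processed legs stay clean.

Discard the leg with inner color $\beta$, if there is one, and refresh $\alpha$
and $\beta$. We have many clean legs, their inner colors are missed by $v$, and no
$y_i$ sees $\alpha$ or $\beta$. If many legs have the same outer color $a$,
repeatedly choose one that still does, and do a $(\lambda\to a)$-swap at its
vertex $y_i$, with $\lambda$ fresh. Each swap changes at most two outer colors and
preserves the properties just listed. So we may assume that many legs have
distinct outer colors $a_i$. Since $v$ and each $y_i$ see at most $D$ colors, we
can choose two legs, say 1 and 2, such that the six colors
$\alpha,\beta,a_1,a_2,c_1,c_2$ are distinct, $v$ sees only $\beta$ among them, and
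$y_i$ sees only $a_i$ among them.

Uncolor $z_1y_1$ and $z_2y_2$. From now on we use only these six colors, so we can
recolor these two edges at any time. Hence it is impossible to color all the other
edges. What remains is a special case of the theorem of Chen and Cao on short
brooms~\cite{Brooms}, and we prove it directly.

Do an $(a_1\to\beta)$-swap and then a $(\beta\to\alpha)$-swap at $z_1$, followed
by an $(a_2\to\beta)$-swap at $z_2$. Now $z_1$ misses $\alpha$, $z_2$ misses
$\beta$, and the edges $ux$, $xz_1$, $xz_2$ have kept their colors. Let $L$ be the
$(c_1,\beta)$-chain from $u$ to $v$. If we uncolored $ux$ and used $\alpha$ on
$uv$ and $xz_1$, then by (K) the vertices $u$ and $x$ would be $c_1,\beta$-linked.
So $L$ contains $xz_1$ and reaches $x$ before $z_1$.

Do a $(\beta\to c_1)$-swap at $z_2$, which does not affect $L$. Uncolor $ux$,
recolor $xz_1$ with $\alpha$ and $xz_2$ with $c_1$, and swap the part of $L$ from
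$z_1$ to $v$. Now $u$ misses $\alpha$ and $\beta$, $z_1$ misses $\beta$, $x$
misses $c_2$, and $v$ misses $\alpha$, $\beta$, and $c_2$. At least one of $u$ and
$z_1$ is not $\beta,c_2$-linked to $x$. If $u$ is not, do a $(\beta\to c_2)$-swap
at $u$, and color $ux$ with $c_2$ and $uv$ with $\alpha$. If $z_1$ is not, do a
$(\beta\to c_2)$-swap at $z_1$, recolor $xz_1$ with $c_2$, color $ux$ with
$\alpha$, and color $uv$ with $\beta$ or $c_2$, whichever $u$ misses. Both cases
give a contradiction.
\end{proof}

\end{document}
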